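\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\si{\sigma}
\def\ep{\epsilon}
\def\La{\Lambda}
\def\Om{\Omega}
\def\GG{{\mathcal G}}
\def\dv{\mathop{\rm div}\nolimits}
\def\Proof{\noindent{\bf Proof}\quad}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Absolute continuity of stable local times with respect to squared Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{L^x_t\}$ be the local time of the symmetric stable process of index $1<\beta<2$, and let $G$ be the associated Gaussian process with stationary increments, a fractional Brownian motion of index $(\beta-1)/2$. Let $I$ be a compact interval and let $\eta=N(0,1)$ be independent of $G$. When $\beta>3/2$ the law of $\{\sqrt{2L^x_t},\,x\in I\}$, on the event that $L^x_t>0$ throughout $I$, is absolutely continuous with respect to the law of $\{\eta+G(x),\,x\in I\}$. When $\beta\le 3/2$ the two laws are singular.

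Thus for $\beta>3/2$ the almost sure properties of $G$, and the CLT for its $L^p$ moduli of continuity, pass unchanged to the square root of the local time.
\end{abstract}

\section{Introduction}

Let $X=\{X_t,t\ge0\}$ be the symmetric stable process with $E^0e^{i\lambda X_t}=e^{-t|\lambda|^\beta}$, $1<\beta<2$, and let $L^x_t$ be its jointly continuous occupation density. Set
\begin{equation}
\si^2(x)=\frac2\pi\int_0^\infty\frac{1-\cos\lambda x}{\lambda^\beta}\,d\lambda=C_\beta|x|^{\beta-1}.
\end{equation}
Let $G=\{G(x),x\in R^1\}$ be the mean zero Gaussian process with $G(0)=0$ and $E(G(x)-G(y))^2=\si^2(x-y)$. Throughout, $\eta$ is an independent $N(0,1)$ variable and $I$ is a compact interval of positive length.

In \cite{lp} Marcus and Rosen prove a strong law for the $L^p$ moduli of continuity of $G$ and carry it over to $L$ by an isomorphism theorem. In \cite{clt} they find the corresponding CLT for $G$. If $f$ is symmetric, $Ef^2(\eta)<\infty$, and $a_{2k}$ are the coefficients of $f$ in the orthonormal Hermite basis, then as $h\downarrow0$
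\begin{equation}\label{clt}
\frac1{\sqrt h}\left(\int_If\Big(\frac{G(x+h)-G(x)}{\si(h)}\Big)dx-|I|Ef(\eta)\right)\stackrel{law}{\longrightarrow}N(0,|I|v_f),
\end{equation}
where
\[
v_f=\sum_{k\ge1}a_{2k}^2\int_{-\infty}^\infty\Big(\frac{|s+1|^{\beta-1}+|s-1|^{\beta-1}-2|s|^{\beta-1}}2\Big)^{2k}ds .
\]
As is noted in \cite{CLMR}, the argument of \cite{lp} does not carry such a result over to local times. The difficulty can be seen in the generalized second Ray--Knight theorem \cite{EKMRS}. If $X$ starts at $0$, is independent of $G$, and $\tau(t)=\inf\{s:L^0_s>t\}$, then
\begin{equation}\label{RK}
\Big\{L^x_{\tau(t)}+\tfrac12G^2(x),\ x\in R^1\Big\}\stackrel{law}{=}\Big\{\tfrac12\big(G(x)+\sqrt{2t}\big)^2,\ x\in R^1\Big\}.
\end{equation}
This describes the local time only after an independent process, just as rough, has been added to it.

One would like to delete the term $\frac12G^2$ on the left of (\ref{RK}), at the price of a density. We determine exactly when this can be done. Let $Q_I$ be the law of $\{\eta+G(x),x\in I\}$ on $C(I)$. For $a\in R^1$ and $t>0$ set
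\begin{equation}
P^a_{I,t}(B)=P^a\Big(\{\sqrt{2L^x_t},\,x\in I\}\in B,\ \min_{x\in I}L^x_t>0\Big).
\end{equation}

\begin{theorem}\label{T1}
Assume that $3/2<\beta<2$. Then for all $a$, $t$ and $I$, the measure $P^a_{I,t}$ is absolutely continuous with respect to $Q_I$.
\end{theorem}

The restriction on $\beta$ cannot be relaxed.

\begin{theorem}\label{T2}
Assume that $1<\beta\le3/2$. Then for all $a$, $t$ and $I$, the measures $P^a_{I,t}$ and $Q_I$ are mutually singular.
\end{theorem}

By Theorem \ref{T1}, when $\beta>3/2$ every almost sure property of $\eta+G$ is a property of $\sqrt{2L_t}$ wherever $L_t$ is positive. The property need not be stable under addition of an independent process, as it must be if one works with (\ref{RK}). For example, on an interval on which it is positive, the function $x\mapsto L^x_t$ has a graph of Hausdorff dimension $(5-\beta)/2$, and itself has a continuous occupation density. (See \cite[Chapter 18]{Kah} for the Gaussian statements.) Limit laws that hold jointly with the underlying process are also preserved by a change of density. In particular we obtain the following.

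\begin{corollary}\label{C1}
Let $3/2<\beta<2$, and let $\mathcal E$ be an event of positive probability on which $\min_IL_t>0$. Then, under $P^a(\,\cdot\,|\,\mathcal E)$, (\ref{clt}) holds with $G(x)$ replaced by $\sqrt{2L^x_t}$, for every symmetric Borel function $f$ with $Ef^2(\eta)<\infty$.
\end{corollary}

Theorem \ref{T1} follows from a criterion on finite dimensional densities. Suppose that $I$ has integer endpoints, that $0\notin I$, and that $X$ starts at a point $a\in\{0\}\cup(I\cap\mathbb Z)$. Let ${\bf e}$ be an independent exponential variable of mean one and set
\begin{equation}\label{setting}
\zeta=\tau({\bf e}),\qquad \ell_x=L^x_\zeta,\qquad r_x=\sqrt{2\ell_x}.
\end{equation}
For $h=2^{-j}$ let $K_h=\{0\}\cup(I\cap h\mathbb Z)$ and $V_h=K_h\setminus K_{2h}$. Let $p_h$ and $q_h$ be the densities on $(0,\infty)^{K_h}$ of $\{r_x,x\in K_h\}$ and $\{\eta+G(x),x\in K_h\}$. Define
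\[
s_x=\frac{\partial}{\partial r_x}\log\frac{p_h}{q_h}(r),\qquad
\Om_{h,\delta}=\{\delta\le r_x\le1/\delta\mbox{ for all }x\in K_h\}.
\]

\begin{theorem}\label{T3}
Assume that for each $\delta>0$ there is a $\vartheta>0$ such that
\begin{equation}\label{crit}
\si^2(h)\sum_{x\in V_h}E\big(s_x^2;\,\Om_{h,\delta}\big)=O(h^\vartheta).
\end{equation}
Then the law of $\{r_x,x\in I\}$, restricted to $\{\min_Ir>0\}$, is absolutely continuous with respect to $Q_I$.
\end{theorem}

The critical index can be guessed from (\ref{crit}). The logarithmic derivatives of $p_h$ and $q_h$ both have order $1/\si(h)$. Two orders cancel in their difference, so that one expects $s_x$ to have order $\si(h)$. The sum in (\ref{crit}) would then be about $\si^4(h)/h\approx h^{2\beta-3}$. Most of this paper is spent in proving enough of this cancellation.

For Brownian motion the theorems of Ray \cite{Ray} and Knight \cite{Kn} identify $L$ as a diffusion in $x$. Absolute continuity then comes from Girsanov's theorem, and general limit theorems for the increments of $L$ can be proved by stochastic calculus in the space variable \cite{Ca,CLP}. For processes with jumps $L$ is not Markov in $x$, \cite{EK}. The CLT for the $L^2$ modulus of their local times is obtained in \cite{L2} by a long computation of moments. We know of no earlier comparison of the law of a stable local time with a Gaussian law in the sense of absolute continuity.

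Our starting point is the joint density of the local times of a finite Markov chain \cite{BHK}, in the form given in \cite{HKST}, which includes the last exit tree. For finite chains (\ref{RK}) is inverted in a different way in \cite{ST}. Reversing and exchanging pieces of a trajectory, as in Lemma \ref{exact}, is familiar from the study of loop soups \cite{W}. The use of Hellinger integrals goes back to Kakutani \cite{Kak}.

We do not prove the reverse absolute continuity, that is, that the density in Theorem \ref{T1} is almost everywhere positive on the positive functions. Nor do we describe $L$ near its zeros.

Section \ref{S2} contains the proof of Theorem \ref{T3}. In Section \ref{S3} we verify (\ref{crit}) for $\beta>3/2$, and in Section \ref{S4} we prove singularity for $\beta\le3/2$. These sections concern the time $\zeta$. We pass to fixed times in Section \ref{S5}. The notation $f\approx g$ means that $f/g$ is bounded away from zero and infinity.

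\section{Proof of Theorem \ref{T3}}\label{S2}

We write $K=K_h$, $V=V_h$, $\si=\si(h)$ and $R_{xy}=\si^2(x-y)$. Constants $C$ do not depend on $h$ or on the points of $K$.

We use the following standard facts; see \cite{book} and \cite[Chapter 6]{FOT}. The process $X$ killed at $\zeta$ has potential density
\begin{equation}\label{u}
u(x,y)=1+\tfrac12\big(\si^2(x)+\si^2(y)-R_{xy}\big),
\end{equation}
which is the covariance of $\eta+G$. If this process is observed on $K$, with the clock $\sum_{x\in K}L^x$, one obtains a Markov chain with symmetric jump rates $c_{xy}$, killed at rate one at $0$. The total time that the chain spends at $x$ is $\ell_x$. The inverse $A$ of the matrix $\{u(x,y)\}_{x,y\in K}$ is given by
\begin{equation}\label{A}
\sum_{x,y}A_{xy}v_xv_y=v_0^2+\tfrac12\sum_{x\ne y}c_{xy}(v_x-v_y)^2 .
\end{equation}
The last sum in (\ref{A}), with its factor $\frac12$, is at most $(2\pi)^{-1}\int|\lambda|^\beta|\hat v(\lambda)|^2d\lambda$ for any smooth compactly supported extension of $v$ to $R^1$. Let $H(z,\cdot)$ be the hitting distribution of $K$ from $z$.

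\begin{lemma}\label{cond}
(1) There is a probability vector $\mu$ on $K$ such that
\begin{equation}\label{foster}
\sum_yc_{xy}R_{xy}=2-2\mu_x,\qquad x\ne0.
\end{equation}
(2) For every $d>0$ and every interval $Y$ of length $d$,
\begin{equation}\label{block}
\sum_{x\in Y\cap K}\ \sum_{y:\,|y-x|\ge d}c_{xy}\le Cd^{1-\beta}.
\end{equation}
(3) There are numbers $\kappa(n)>0$ such that
\begin{equation}\label{dec}
c_{xy}=h^{1-\beta}\kappa\Big(\frac{|x-y|}h\Big)+h^{1-\beta}\sum_{z\in h\mathbb Z\setminus K}\kappa\Big(\frac{|x-z|}h\Big)H(z,y).
\end{equation}
When $\beta>3/2$, $\kappa(n)\approx n^{-1-\beta}$.
\end{lemma}

\Proof By the strong Markov property, $A$ maps the vector $u(\cdot,z)$ to $H(z,\cdot)$. Since $\beta<2$, $u(x,z)\to1+\si^2(x)/2$ as $z\to\infty$. Hence $A$ maps $1+\si^2(\cdot)/2$ to a probability vector $\mu$. For $x\ne0$ this says that $\sum_yc_{xy}(\si^2(x)-\si^2(y))=2\mu_x$. We also have $\sum_yc_{xy}(u(x,x)-u(y,x))=1$. Substituting (\ref{u}) gives (\ref{foster}).

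For (2), let $v$ be a smooth bump, at scale $d$, that equals one on a quarter of $Y$ and vanishes at distance more than $d/2$ from that quarter. By scaling, $\int|\lambda|^\beta|\hat v|^2d\lambda=Cd^{1-\beta}$. Use the bound that follows (\ref{A}), and sum over the four quarters.

For (3), let $\kappa(n)$ be the rate of jumps from $0$ to $n$ when $X$ is observed on $\mathbb Z$. It is positive, because $X$ can jump from near $0$ to near $n$ and then hit $n$ before any other integer. By scaling, the rates on $h\mathbb Z$ are $h^{1-\beta}\kappa(\cdot)$. Observing that walk on $K$ gives (\ref{dec}).

The restriction to $\mathbb Z$ of the $\theta$-potential density of $X$ has Fourier series $\sum_m(\theta+|\lambda+2\pi m|^\beta)^{-1}$. Inverting this and letting $\theta\downarrow0$ we get
\[
2\sum_{n\ge1}\kappa(n)(1-\cos n\lambda)=\Big(\sum_{m\in\mathbb Z}|\lambda+2\pi m|^{-\beta}\Big)^{-1}.
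\]
Near zero the right-hand side is $|\lambda|^\beta/(1+|\lambda|^\beta g(\lambda))$ with $g$ smooth. When $2\beta>3$ it therefore differs from $|2\sin(\lambda/2)|^\beta$ by a $C^3$ periodic function. The Fourier coefficients of $|2\sin(\lambda/2)|^\beta$ are asymptotic to a negative multiple of $n^{-1-\beta}$, and those of the difference are $O(n^{-3})$. \qed

In particular, $c_{xy}\ge C^{-1}\si^{-2}$ when $|x-y|=h$, and $\sum_yc_{xy}\le C\si^{-2}$.

Let $N_{xy}$ be the number of jumps of the chain from $x$ to $y$, and set
\[
D_{xy}=N_{xy}+N_{yx},\qquad J_{xy}=c_{xy}\sqrt{\ell_x\ell_y}.
\]
A {\it passage} between $x$ and $y$ is a piece of the trajectory that leaves one of these points and arrives at the other, without meeting either in between. Let $\Pi_{xy}$ be the number of passages. Exactly $D_{xy}$ of them consist of a single jump.

\begin{lemma}\label{mom}
For all $m\ge2$ and all real numbers $w_{xy}$,
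\begin{equation}\label{burk}
\Big\|\sum w_{xy}(N_{xy}-c_{xy}\ell_x)\Big\|_m\le C_m\Big(\big(\sum w_{xy}^2c_{xy}\big)^{1/2}+\max|w_{xy}|\Big),
\end{equation}
\begin{equation}\label{pass}
\|\ell_x-\ell_y\|_m+\big\|\tfrac12R_{xy}\Pi_{xy}-\ell_x\big\|_m\le C_mR_{xy}^{1/2}.
\end{equation}
\end{lemma}

\Proof The sum in (\ref{burk}) is the terminal value of a martingale with predictable quadratic variation $\sum w_{xy}^2c_{xy}\ell_x$ and jumps bounded by $\max|w_{xy}|$. Since $\|\ell_x\|_m\le C_m$, (\ref{burk}) follows from Burkholder's inequality.

The mean local time at $x$ before $X$ hits $y$, starting from $x$, is $R_{xy}$. Thus passages from $x$ to $y$ occur at rate $1/R_{xy}$ in the local time at $x$. By the same inequality, their number differs from $\ell_x/R_{xy}$ by at most $C_mR_{xy}^{-1/2}$ in $L^m$. The same holds with $x$ and $y$ interchanged, and the two numbers differ by at most one. \qed

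We now work on the event that $\ell_x>0$ for all $x\in K$. Write $E^*$ for conditional expectation given $\{\ell_x,x\in K\}$. Let $T_{xy}=1$ if $x\neq0$ and the last jump out of $x$ goes to $y$, and let $T_{xy}=0$ otherwise. Then $T$ is a spanning tree directed towards $0$. Set $M=N-T$ and $\dv M(x)=\sum_y(M_{xy}-M_{yx})$, so that $\dv M=d_T:=\delta_a-\delta_0-\dv T$. For arrays $M$ of nonnegative integers define
\[
w(M)=\prod_{x\ne y}\frac{J_{xy}^{M_{xy}}}{M_{xy}!},\qquad Z(d)=\sum_{M:\,\dv M=d}w(M).
\]

\begin{lemma}\label{dens}
Given $\ell$ and $T$, the array $M$ has the distribution $w(M)/Z(d_T)$ on $\{\dv M=d_T\}$. The density $p_h$ is smooth and positive, and for $x\in V$
\begin{equation}\label{score}
r_xs_x=\sum_{y\ne x}\big(E^*D_{xy}-2J_{xy}\big)-1 .
\end{equation}
\end{lemma}

\Proof A trajectory with successive states $a=x_0,\dots,x_k=0$ has density
\begin{equation}\label{path}
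\prod_{i<k}c_{x_ix_{i+1}}\,\exp\Big(-\sum_xA_{xx}\ell_x\Big)
\end{equation}
with respect to Lebesgue measure on its holding times. Let $n_x$ be the number of visits to $x$. The sequences of states with given $T$ and $M$ correspond bijectively to the orderings, at each $x$, of the $n_x-1$ jumps out of $x$ that are counted by $M$. (This is the BEST correspondence; see \cite{HKST}.) So there are $\prod_x(n_x-1)!/\prod M_{xy}!$ of them. The holding times at $x$ with sum $\ell_x$ fill a simplex of volume $\ell_x^{n_x-1}/(n_x-1)!$. Hence $(\ell,T,M)$ has joint density
\[
e^{-\sum_xA_{xx}\ell_x}\prod_{x\ne y}c_{xy}^{T_{xy}}\frac{(c_{xy}\ell_x)^{M_{xy}}}{M_{xy}!}.
\]
Replacing $c_{xy}\ell_x$ by $J_{xy}$ changes this by the factor $\prod_x\ell_x^{-d_T(x)/2}$, which does not depend on $M$. This gives the first statement.

Summing over $T$ and $M$ we see that $p_h$ is an everywhere convergent sum of positive multiples of $\prod_xr_x^{2n_x-1}e^{-A_{xx}r_x^2/2}$. Consequently
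\[
\frac{\partial}{\partial r_x}\log p_h=\frac{E^*(2n_x-1)}{r_x}-A_{xx}r_x,\qquad
\frac{\partial}{\partial r_x}\log q_h=\sum_yc_{xy}r_y-A_{xx}r_x .
\]
A point $x\in V$ is neither $a$ nor $0$, so $2n_x=\sum_yD_{xy}$. Also, $c_{xy}r_xr_y=2J_{xy}$. \qed

\noindent{\bf Proof of Theorem \ref{T3}}\quad For $h=2^{-j}$ let $W_j=q_h(r)/p_h(r)$ if $r>0$ on $K_h$, and $W_j=0$ otherwise. Let $Q$ be the law of $\eta+G$ on $\{0\}\cup I$. If $B$ depends on finitely many dyadic coordinates, then $E(W_j;r\in B)\le Q(B)$ for all large $j$. By Fatou's lemma and the monotone class theorem,
\[
E\big(\liminf_jW_j;\ r\in B\big)\le Q(B)
\]
for all Borel sets $B$. It therefore suffices to show that $\liminf W_j>0$ almost surely on $\{\min_Ir>0\}$.

Condition on the values of $r$ on $K_{2h}$, assumed positive. Let $p$ and $q$ be the conditional densities of the remaining coordinates that correspond to $p_h$ and $q_h$, and let $\mathcal A=\int_{(0,\infty)^V}\sqrt{pq}$. The conditional expectation of $(1-\sqrt{W_j/W_{j-1}})^2$ is at most $2(1-\mathcal A)\le2(1-\mathcal A^2)$.

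The Gaussian density $q$ has inverse covariance $\{A_{xy}\}_{x,y\in V}$. Each $x\in V$ has a neighbor in $K_{2h}$, so by (\ref{A}) this matrix is at least $C^{-1}\si^{-2}$ times the identity. Thus $q$ satisfies the Poincar\'e inequality with constant $C\si^2$.

Let $0\le\chi\le1$ be a function on $R^V$ that equals one if all coordinates lie in $[2\delta,1/(2\delta)]$ and vanishes unless they all lie in $[\delta,1/\delta]$. Taking it to be a function of the largest and smallest coordinates, we can make its Lipschitz constant independent of $h$. Apply the Poincar\'e inequality to $F=\chi\sqrt{p/q}$. Since $\int Fq\le\mathcal A$,
\[
1-\mathcal A^2\le1-\int\chi^2p+C\si^2\int\Big(|\nabla\chi|^2+\chi^2\sum_{x\in V}s_x^2\Big)p .
\]
Take expectations on $\Om_{2h,3\delta}$. On this event $\chi\ne1$ forces $|\ell_x-\ell_{x-h}|\ge C^{-1}$ for some $x\in V$, and by (\ref{pass}) this has probability $O(h)$. Therefore, by (\ref{crit}),
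\[
E\Big(\big(1-\sqrt{W_j/W_{j-1}}\big)^2;\ \Om_{2h,3\delta}\Big)=O(2^{-j(\vartheta\wedge1)}).
\]
It follows that $\sum_j|1-\sqrt{W_j/W_{j-1}}|<\infty$, and hence that $W_j$ has a positive limit, almost surely on $\bigcap_h\Om_{h,3\delta}$. Now let $\delta\downarrow0$. \qed

\section{\boldmath$3/2<\beta<2$}\label{S3}

We show that (\ref{crit}) holds. In view of (\ref{foster}) and (\ref{score}) we want to show that $E^*D_{xy}-2J_{xy}$ is close to $c_{xy}R_{xy}/2$. We begin with two exact identities. Set $\overline T_{xy}=T_{xy}+T_{yx}$.

\begin{lemma}\label{exact}
For distinct $x,y\in K\cap I$,
\begin{equation}\label{rev}
E^*\big(N_{xy}(N_{xy}-1)+N_{yx}(N_{yx}-1)\big)=2J_{xy}^2,
\end{equation}
\begin{equation}\label{swap}
E^*\overline T_{xy}=E^*\big(D_{xy}/\Pi_{xy}\big).
\end{equation}
\end{lemma}

\Proof Take a trajectory, together with times $s<s'$ at which it is at $x$ and at $y$ respectively. Run the piece between $s$ and $s'$ backwards. The new trajectory has additional jumps from $x$ to $y$ at the times $s$ and $s'$, and it has the same occupation times. Since the rates are symmetric, its density (\ref{path}) is $c_{xy}^2$ times the old one. This operation preserves Lebesgue measure on the jump times, and is a bijection onto the trajectories with two marked jumps from $x$ to $y$. Hence
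\[
E^*\binom{N_{xy}}2=c_{xy}^2\,E^*\iint_{s<s'<\zeta}dL^x_s\,dL^y_{s'} .
\]
Add the same equation with $x$ and $y$ interchanged. The two double integrals sum to $\ell_x\ell_y$, which gives (\ref{rev}).

Next, $\overline T_{xy}=1$ if and only if the last passage between $x$ and $y$ is a single jump. Exchange the last passage with the $i$-th one, reversing both if they run in opposite directions. This preserves (\ref{path}), $\ell$, $D_{xy}$ and $\Pi_{xy}$. Given the last three quantities, all passages therefore have the same probability of being a single jump. This gives (\ref{swap}). \qed

Fix $\delta$ and write $\Om=\Om_{h,\delta}$. Constants may now depend on $\delta$, and $h$ is small. Since $\beta>3/2$ we can choose $\nu$ and $\ep$ with
\begin{equation}\label{nu}
\tfrac12<\nu<\beta-1,\qquad 0<8\ep<\beta-1-\nu .
\end{equation}
Set
\[
n_0=[h^{-\nu}],\qquad \La_n=h^{-\ep}\sqrt n\,\si,\qquad J_*=\si^{-2}n_0^{-\beta}.
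\]
Both $\La_{n_0}$ and $J_*$ tend to zero. Call distinct points $x,y\in K$ {\it near} if $|x-y|=nh$ with $n\le n_0$, and {\it far} otherwise. Near points lie in $I$ and satisfy $R_{xy}\le n\si^2$. We write $\gamma=\gamma(x,y)$ for the set of the $n$ directed edges of length $h$ that lead from $x$ to $y$. We identify a set of edges with its indicator array.

A random variable $\xi$ is {\it negligible} if $E(\xi^2;\Om)=O(h^m)$ for every $m$, uniformly in the points on which it depends. An event is negligible if its indicator is. Negligibility is preserved by conditioning on $\ell$ or on $(\ell,T)$, by summing over points of $K$, and by multiplying by powers of $1/h$. By (\ref{burk}) all moments of the $N_{xy}$ are bounded by powers of $1/h$, so a polynomial in these variables is negligible when restricted to a negligible event. We write $\doteq$ for equality on $\Om$ up to a negligible term. Note that $J_{xy}\approx c_{xy}\ge C^{-1}h^2$ on $\Om$.

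Given $\ell$, let $\GG_k$, $k=1,2$, be the set of arrays $M$ such that
\begin{equation}\label{good}
\Big|\sum_{e\in\gamma(x,y)}\log\frac{M_e}{J_e}\Big|\le k\La_n
\end{equation}
for all near $x,y$, where $|x-y|=nh$. On $\Om$, the case $n=1$ shows that $M_e\ge C^{-1}\si^{-2}$ for edges of length $h$. Since $n\si^2=o(\La_n)$, an array that differs from a member of $\GG_1$ by at most four on each such edge belongs to $\GG_2$.

\begin{lemma}\label{goodlem}
The event $\{M\notin\GG_1\}$ is negligible.
\end{lemma}

\Proof Write $e=(e^-,e^+)$ and $\xi_e=M_e/c_e-\ell_{e^-}$. By Lemma \ref{mom} and Markov's inequality, outside a negligible event
\begin{equation}\label{typ}
|\ell_x-\ell_y|\le h^{-\ep/3}n^{(\beta-1)/2}\si,\qquad\Big|\sum_{e\in\gamma(x,y)}\xi_e\Big|\le h^{-\ep/3}\sqrt n\,\si
\end{equation}
for all near $x,y$. (Replacing $N$ by $M$ changes the second sum by $O(n\si^2)$.) We have
\[
\log\frac{M_e}{J_e}=\log\Big(1+\frac{\xi_e}{\ell_{e^-}}\Big)+\frac12\log\frac{\ell_{e^-}}{\ell_{e^+}} .
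\]
Summing over $\gamma=\gamma(x,y)$ we obtain
\[
\sum_{e\in\gamma}\log\frac{M_e}{J_e}=\frac1{\ell_x}\sum_{e\in\gamma}\xi_e+\frac12\log\frac{\ell_x}{\ell_y}+S(\gamma)+O(h^{-2\ep/3}n\si^2),
\]
where $S(\gamma)=\sum_{e\in\gamma}\xi_e(1/\ell_{e^-}-1/\ell_x)$. Cut $\gamma$ into two nearly equal parts $\gamma_1$ and $\gamma_2$. By (\ref{typ}),
\[
|S(\gamma)-S(\gamma_1)-S(\gamma_2)|\le Ch^{-2\ep/3}n^{\beta/2}\si^2 .
\]
Since $S=0$ on single edges and $\beta/2<1$, iteration gives $|S(\gamma)|\le Ch^{-2\ep/3}n\si^2$. All four terms are thus $o(\La_n)$. \qed

The next lemma contains the cancellation described in the Introduction.

\begin{lemma}\label{near}
If $x$ and $y$ are near and $|x-y|=nh$, then
\begin{equation}\label{nearest}
E^*D_{xy}-2J_{xy}\doteq\tfrac12c_{xy}R_{xy}+O\big(c_{xy}(R_{xy}\La_n+\La_n^4)\big).
\end{equation}
\end{lemma}

\Proof We drop the subscripts from $J$, $c$, $R$, $D$, $\overline T$ and $\La$. For integers $|k|\le2$ set
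\[
\psi_k=Z\big(d_T-k(\delta_x-\delta_y)\big)/Z(d_T).
\]
By Lemma \ref{dens}, for $k=1,2$ the $k$-th factorial moment of $M_{xy}$ given $(\ell,T)$ is $J^k\psi_k$, and that of $M_{yx}$ is $J^k\psi_{-k}$. Therefore
\begin{equation}\label{one}
E^*D=JE^*(\psi_1+\psi_{-1})+E^*\overline T,
\end{equation}
and (\ref{rev}) becomes
\begin{equation}\label{two}
JE^*(\psi_2+\psi_{-2}-2)=-2E^*(T_{xy}\psi_1+T_{yx}\psi_{-1}).
\end{equation}

To relate (\ref{one}) and (\ref{two}) we show that $\psi_k$ is a smooth function of $k$. Let $\gamma=\gamma(x,y)$. If $\dv M=d_T$, then $M'=M-k\gamma$ has divergence $d_T-k(\delta_x-\delta_y)$, and
\[
\frac{w(M')}{w(M)}=g_k(M):=\prod_{e\in\gamma}\frac{M_e!}{(M_e-k)!\,J_e^k}.
\]
The arrays $M'$ with $M'+k\gamma\in\GG_2$ thus contribute $E(g_k1_{\GG_2}\,|\,\ell,T)$ to $\psi_k$. To any other $M'$ add $|k|$ jumps along the edge $e=(x,y)$ if $k>0$, or along $e=(y,x)$ if $k<0$. The resulting array has divergence $d_T$ and is not in $\GG_1$. So for $k\ne0$ these other arrays contribute at most $J^{-|k|}E(M_e^2;M\notin\GG_1\,|\,\ell,T)$. By Lemma \ref{goodlem},
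\begin{equation}\label{psi}
\psi_k\doteq E(g_k1_{\GG_2}\,|\,\ell,T),
\end{equation}
and this also holds for $k=0$. On $\GG_2$,
\[
\log g_k=k\sum_{e\in\gamma}\log\frac{M_e}{J_e}-\frac{k(k-1)}2\sum_{e\in\gamma}\frac1{M_e}+O(n\si^4).
\]
The first sum is $O(\La)$, the second is $O(\La^2)$, and the error is $O(\La^4)$. Hence $g_k=1+O(\La)$, and $g_k$ differs by $O(\La^4)$ from a cubic polynomial in $k$. The fourth difference of a cubic vanishes. By (\ref{psi}),
\begin{equation}\label{three}
\psi_{\pm1}\doteq1+O(\La),\qquad
\psi_2+\psi_{-2}-2\doteq4(\psi_1+\psi_{-1}-2)+O(\La^4).
\end{equation}
Combining (\ref{one}), (\ref{two}) and (\ref{three}) we get
\begin{equation}\label{four}
E^*D-2J\doteq\tfrac12(1+O(\La))E^*\overline T+O(J\La^4).
\end{equation}

It remains to find $E^*\overline T$. By (\ref{pass}), outside a negligible event
\[
\Pi_{xy}=(1+O(\La))\,2\sqrt{\ell_x\ell_y}/R .
\]
By (\ref{swap}), and then (\ref{one}) and (\ref{three}),
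\[
E^*\overline T\doteq(1+O(\La))\frac{cR}{2J}E^*D\doteq(1+O(\La))cR+O(R)E^*\overline T .
\]
Since $R\le\La$, this gives $E^*\overline T\doteq(1+O(\La))cR$. Use this in (\ref{four}). \qed

We turn to the far pairs. Call $x\in V$ {\it interior} if its distance from $R^1\setminus I$ exceeds $n_0h$. Let $B_h$ be the set of the remaining $O(n_0)$ points of $V$. For interior $x$, every $z$ in (\ref{dec}) is at distance more than $n_0h$ from $x$. By Lemma \ref{cond} (3) we therefore have, for interior $x$,
\begin{equation}\label{int}
c_{xy}\le C\si^{-2}(|x-y|/h)^{-1-\beta}+c'_{xy},\qquad \sum_yc'_{xy}+\sum_{y\ {\rm far}}c_{xy}\le CJ_*,
\end{equation}
where $c'_{xy}$ is the second term in (\ref{dec}), and
\begin{equation}\label{harn}
c_{xy}\le Cc_{x'y}\qquad\mbox{if $y$ is far from $x$ and }|x'-x|\le n_0h/2 .
\end{equation}
We note for later use that by (\ref{nu}) each of the quantities
\begin{equation}\label{small}
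\frac{\si^2J_*^2}h\approx h^{\beta(2\nu-1)},\qquad\frac{h^{-2\ep}\si^4}h,\qquad\frac{h^{-\ep}\si^2}{n_0h},\qquad h^{-8\ep}n_0\si^2,\qquad n_0^{1-\beta}
\end{equation}
is bounded by a constant times a positive power of $h$.

\begin{lemma}\label{far}
Let $F_x=\sum_{y\ {\rm far}}(E^*D_{xy}-2J_{xy})$. Then for some $\vartheta>0$
\[
\si^2\sum_{x\in V}E(F_x^2;\Om)=O(h^\vartheta).
\]
\end{lemma}

\Proof First let $x\in B_h$. We write
\[
D_{xy}-2J_{xy}=\big(D_{xy}-c_{xy}(\ell_x+\ell_y)\big)+c_{xy}\big(\sqrt{\ell_x}-\sqrt{\ell_y}\big)^2 .
\]
By Lemma \ref{mom} and (\ref{foster}), $E(F_x^2;\Om)\le C(1+\sum_{y\ {\rm far}}c_{xy})$. By (\ref{block}) these points contribute at most $C(n_0\si^2+n_0^{1-\beta})$.

Now let $x$ be interior. By (\ref{int}), $\sum_{y\ {\rm far}}J_{xy}\le CJ_*$ on $\Om$. We treat separately the two parts of $D_{xy}=(M_{xy}+M_{yx})+\overline T_{xy}$.

Let $y$ be far from $x$ and let $0<|x'-x|\le n_0h/2$. Replace one jump from $x$ to $y$ by the path $\gamma(x,x')$ and a jump from $x'$ to $y$. This is an injective map $M\mapsto M'$ on $\{M_{xy}\ge1\}$. It preserves the divergence, it takes $\GG_1$ into $\GG_2$, and
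\[
\frac{M_{xy}}{J_{xy}}w(M)=\frac{M'_{x'y}}{J_{x'y}}w(M')\prod_{e\in\gamma(x,x')}\frac{M'_e}{J_e}.
\]
The product is bounded on $\GG_2$. By (\ref{harn}) it follows that on $\Om$
\[
E^*(M_{xy};\GG_1)\le CE^*M_{x'y} .
\]
The same argument applies to jumps from $y$ to $x$. Sum over $y$ and average over $x'$. Up to a negligible term,
\[
E^*\sum_{y\ {\rm far}}(M_{xy}+M_{yx})\le\frac C{n_0}E^*\sum_{x'}\ \sum_{y:\,|y-x'|\ge n_0h/2}D_{x'y}.
\]
By (\ref{block}) the rates of the jumps in the double sum add up to at most $C(n_0h)^{1-\beta}\approx n_0J_*$, a quantity that tends to infinity. By (\ref{burk}) the right-hand side has $L^2$ norm at most $CJ_*$. The total contribution of these terms is at most $C\si^2J_*^2/h$.

Finally, let $\Theta_x=\sum_{y\ {\rm far}}\overline T_{xy}$. The last jump out of $y$ goes to $x$ with probability
\[
u(a,y)\,c_{yx}\Big(1-\frac{u(x,y)}{u(y,y)}\Big)\le c_{xy}\big(u(y,y)-u(x,y)\big)\le c_{xy}R_{xy}.
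\]
By (\ref{block}), the sum of $c_{xy}R_{xy}$ over all pairs with $d\le|x-y|<2d$ is at most $C/d$. Summing over dyadic multiples $d$ of $n_0h$ we get $\sum_xE(\Theta_x;\Om)\le C/(n_0h)$. For interior $x$, $\Theta_x\le\sum_{y\ {\rm far}}D_{xy}$, and all moments of this sum are bounded, by (\ref{int}) and (\ref{burk}). Thus $\Theta_x\le h^{-\ep}$ outside a negligible event, and
\[
\si^2\sum_{x\ {\rm interior}}E(\Theta_x^2;\Om)\le C\frac{h^{-\ep}\si^2}{n_0h}.
\]
All the bounds we have obtained appear in (\ref{small}). \qed

\begin{lemma}\label{verify}
When $3/2<\beta<2$, (\ref{crit}) holds.
\end{lemma}

\Proof By (\ref{score}), (\ref{foster}) and Lemma \ref{near},
\[
r_xs_x\doteq F_x-\mu_x+O(b_x+b'_x),
\]
where, with $n=|x-y|/h$,
\[
b_x=\sum_{y\ {\rm far}}c_{xy}R_{xy}+\sum_{y\ {\rm near}}c_{xy}R_{xy}\La_n,\qquad b'_x=\sum_{y\ {\rm near}}c_{xy}\La_n^4 .
\]
The terms $F_x$ are handled by Lemma \ref{far}, and $\sum\mu_x^2\le1$.

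For interior $x$, (\ref{int}) gives
\[
b_x\le CJ_*+Ch^{-\ep}\si\sum_nn^{-3/2},\qquad b'_x\le CJ_*\La_{n_0}^4\le CJ_* .
\]
These points contribute at most $C\si^2(J_*^2+h^{-2\ep}\si^2)/h$.

For $x\in B_h$ we have $b_x\le2$, by (\ref{foster}), which contributes $Cn_0\si^2$. By (\ref{block}), the rates $c_{xy}$ with $x\in B_h$ and $n\le|x-y|/h<2n$ sum to at most $C(n_0/n)(nh)^{1-\beta}$. Summing over dyadic $n\le n_0$,
\[
\sum_{x\in B_h}b'_x\le Ch^{-4\ep}n_0^{3-\beta}\si^2 .
\]
Since $6-2\beta<3$, we get $\si^2\sum_{x\in B_h}(b'_x)^2\le Ch^{-8\ep}(n_0\si^2)^3$. The lemma now follows from (\ref{small}). \qed

\section{\boldmath$1<\beta\le3/2$}\label{S4}

In this range the two laws are separated by the second order term in the $L^2$ modulus of continuity. We keep the notation (\ref{setting}) and take $a=0$. Let $I_0$ be the left half of $I$ and write $\Delta_hv(x)=v(x+h)-v(x)$. For $v\in C(I)$ and $h\le1/2$ define
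\[
Y_h(v)=\frac1{\si^4(h)}\int_{I_0}\Big((\Delta_hv(x))^2-\si^2(h)\big(v(x)+v(x+h)\big)\Big)dx,
\]
and let $\overline Y_k=k^{-1}\sum_{j=1}^kY_{2^{-j}}$.

\begin{lemma}\label{sing}
When $1<\beta\le3/2$, as $k\to\infty$,
\[
\overline Y_k\big(\tfrac12(\eta+G)^2\big)\to-\tfrac14|I_0|\qquad\mbox{and}\qquad\overline Y_k(\ell)\to0
\]
in probability. Consequently the law of $\{r_x,x\in I\}$ is singular with respect to $Q_I$.
\end{lemma}

\Proof Let $\phi=G+m$, where $m$ is independent of $G$ and has all its moments finite. Put $\xi_h=\Delta_hG/\si(h)$ and $\phi_h(x)=(\phi(x)+\phi(x+h))/2$. Then $\Delta_h(\phi^2/2)=\si(h)\phi_h\xi_h$, and
\begin{equation}\label{Y}
Y_h(\tfrac12\phi^2)=U_h-\frac14\int_{I_0}\xi_h^2\,dx,\qquad U_h=\frac1{\si^2(h)}\int_{I_0}\phi_h^2(\xi_h^2-1)\,dx .
\end{equation}

Let $h'\le h$, $\si'=\si(h')$ and $\rho(x-y)=E\xi_h(x)\xi_{h'}(y)$. By Plancherel's theorem and the inequality $\sin^2(\lambda h/2)\le(\lambda h)^{1/2}$,
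\begin{equation}\label{rho}
\frac1{(\si\si')^2}\int\rho^2(z)\,dz\le\frac C{(\si\si')^4}\int_0^\infty\frac{(\lambda h)^{1/2}\sin^2(\lambda h'/2)}{\lambda^{2\beta}}\,d\lambda=Ch^{3-2\beta}\Big(\frac{h'}h\Big)^{1/2}.
\end{equation}
In particular $\int_{I_0}\xi_h^2\,dx\to|I_0|$ in $L^2$.

Define
\[
\theta=|E\xi_h(x)\phi_h(x)|+|E\xi_h(x)\phi_{h'}(y)|,
\]
and define $\theta'$ in the same way with $(x,h)$ and $(y,h')$ interchanged. Since $0\notin I$, the first term in $\theta$ is $O(h/\si)$. Also, for $x\in I_0$ and $z\in I$,
\[
|E\xi_h(x)G(z)|\le C\min\big(\si,\,h\si^{-1}|x-z|^{\beta-2}\big).
\]
Hence $\iint\theta^4\,dx\,dy\le Ch\si^4$, and similarly for $\theta'$. By Wick's formula, the Schwarz inequality and (\ref{rho}),
\begin{equation}\label{cov}
|EU_hU_{h'}|\le\frac C{(\si\si')^2}\iint_{I_0\times I_0}\big(\rho^2+\theta^2\theta'^2\big)\,dx\,dy\le C\Big(\frac{h'}h\Big)^{1/2}.
\end{equation}
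This is where we use $\beta\le3/2$. By (\ref{cov}) the averages of $U_{2^{-j}}$, $j\le k$, tend to zero in $L^2$. By (\ref{Y}),
\begin{equation}\label{lim}
\overline Y_k(\tfrac12\phi^2)\to-\tfrac14|I_0|\qquad\mbox{in probability}.
\end{equation}
Taking $m=\eta$ gives the first assertion.

For the second, take $m=0$ and write
\[
Y_h(\ell+\tfrac12G^2)=Y_h(\ell)+Y_h(\tfrac12G^2)+2U'_h,\qquad U'_h=\frac1{\si^3(h)}\int_{I_0}\Delta_h\ell\;\phi_h\xi_h\,dx .
\]
By Kac's moment formula, $E\ell_x\ell_y=(u(0,x)+u(0,y))u(x,y)=2u(x,y)$. Thus $E\Delta_h\ell(x)\Delta_{h'}\ell(y)=2\si\si'\rho(x-y)$. Since $\ell$ and $G$ are independent, Wick's formula shows that (\ref{cov}) also holds for $U'$. So the averages of $U'_{2^{-j}}$ tend to zero. By (\ref{RK}), $\ell+G^2/2$ has the law of $(G+\sqrt{2{\bf e}})^2/2$. Applying (\ref{lim}) with $m=\sqrt{2{\bf e}}$ and with $m=0$, and subtracting, we get $\overline Y_k(\ell)\to0$.

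Both limits hold almost surely along a subsequence. This gives the singularity. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1}}\label{S5}

We first replace $\zeta$ by a fixed time. Let $I$ and $a$ be as in (\ref{setting}). We write $L_t$ and $\ell$ for the restrictions of these functions to $I$.

\begin{lemma}\label{fixed}
Let $B$ be a Borel set of strictly positive functions in $C(I)$. If $P^a(L_t\in B)>0$ for some $t$, then $P^a(\ell\in B)>0$.
\end{lemma}

\Proof On $\{L_t\in B\}$ the local time is positive at some points outside $I$, by continuity. The paths of $X$ are right continuous. Hence there are a component $O$ of $R^1\setminus I$ and rational times $0<t_1<t_2<t$ such that, with positive probability, $L_t\in B$ and $X$ stays in $O$ throughout $[t_1,t_2]$. By the Markov property this probability is
\[
E^a\int_Op^O_{t_2-t_1}(X_{t_1},y)\,\Phi(L_{t_1},y)\,dy,\qquad\Phi(l,y)=P^y(l+L_{t-t_2}\in B).
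\]
Here $p^O_s$ is the transition density of $X$ killed on leaving $O$. It is strictly positive on $O\times O$ for all $s>0$, \cite{CS}. The expectation therefore remains positive when $t_2-t_1$ is replaced by any larger number. It follows that $P^a(L_s\in B)>0$ for all $s\ge t$, and hence that $P^a(L_s\in B,\ s<\zeta)>0$ for all $s\ge t$.

From any position, jumps of size greater than one that land outside $I$ occur at a positive rate. By the compensation formula there is, with positive probability, such a jump at a time $s<\zeta$ at which $L_s\in B$. From any point outside $I$ the process has positive probability of being killed at $0$ before it hits $I$. When this happens $\ell=L_s$. The lemma follows from the strong Markov property. \qed

Given the increments of $G$ on $I$, the value of $\eta+G$ at an endpoint of $I$ has a nondegenerate normal law. Thus the null sets of $Q_I$ are not changed if we move the point at which $G$ vanishes, or change the variance of $\eta$. Moreover, for $\lambda>0$, the processes $L^{\lambda x}_{\lambda^\beta t}$ (with the starting point also multiplied by $\lambda$) and $G^2(\lambda x)$ have the laws of $\lambda^{\beta-1}L^x_t$ and $\lambda^{\beta-1}G^2(x)$. Consequently the assertions of Theorems \ref{T1} and \ref{T2} are invariant under translations and dilations of $R^1$.

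\medskip\noindent{\bf Proof of Theorem \ref{T1}}\quad If $L_t$ is positive on $I$, then it is positive on some interval $I'\supset I$ with endpoints in $a+\mathbb Q$. There are countably many such intervals, and $Q_I$ is a marginal of $Q_{I'}$. We may therefore assume that the endpoints of $I$ lie in $a+\mathbb Q$. After a translation and a dilation we are in the setting of (\ref{setting}). The theorem now follows from Lemma \ref{verify}, Theorem \ref{T3} and Lemma \ref{fixed}. \qed

\noindent{\bf Proof of Theorem \ref{T2}}\quad It suffices to prove singularity on a subinterval of $I$. Choose one that has endpoints in $a+\mathbb Q$ and does not contain $a$. After a translation and a dilation, $a=0$ and the endpoints are integers. By Lemma \ref{sing} there is a set of full Gaussian measure that is null for the law of $r$. By Lemma \ref{fixed} it is also null for the law of $\sqrt{2L_t}$ restricted to the positive functions. \qed

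\noindent{\bf Proof of Corollary \ref{C1}}\quad Let $S_h$ denote the left-hand side of (\ref{clt}), and let $I'$ be an interval that contains $I$ in its interior. We claim that
\begin{equation}\label{mix}
\lim_{h\downarrow0}E\big(\Xi\,e^{i\lambda S_h}\big)=e^{-\lambda^2|I|v_f/2}\,E\,\Xi
\end{equation}
for every integrable function $\Xi$ of $\{\eta+G(x),x\in I'\}$.

Suppose first that $f$ is a polynomial. By (\ref{clt}), each Wiener chaos component of $S_h$ is asymptotically normal. These components have distinct orders, all at least two. A theorem of Peccati and Tudor \cite{PT} states that a vector of multiple Wiener integrals of fixed orders, with convergent covariances and asymptotically normal components, is jointly asymptotically normal. Hence $S_h$ is asymptotically independent of any finite set of values of $\eta+G$. This gives (\ref{mix}) for bounded continuous functions $\Xi$ of finitely many values, and these are dense in $L^1$. For general $f$, the part of $S_h$ that comes from the Hermite polynomials of degree greater than $2k$ has variance at most $C\sum_{j>k}a_{2j}^2$, uniformly in $h$. Thus (\ref{mix}) holds in general.

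By Theorem \ref{T1}, the law of $\{\sqrt{2L^x_t},x\in I'\}$ on the event $\mathcal E\cap\{\min_{I'}L_t>0\}$ has a density $\Xi$ with respect to $Q_{I'}$. Apply (\ref{mix}) with this density. The corollary follows on letting $I'$ decrease to $I$, since these events then increase to $\mathcal E$. \qed

\begin{thebibliography}{99}

\bibitem{BHK} D. Brydges, R. van der Hofstad and W. K\"onig, Joint density for the local times of continuous-time Markov chains, {\it Ann. Probab.} 35 (2007), 1307--1332.

\bibitem{Ca} S. Campese, A limit theorem for moments in space of the increments of Brownian local time, arXiv:1506.07358.

\bibitem{CLP} S. Campese, N. Lengert and M. Podolskij, Limit theorems for general functionals of Brownian local times, arXiv:2311.01251.

\bibitem{CLMR} X. Chen, W. V. Li, M. B. Marcus and J. Rosen, A CLT for the $L^2$ modulus of continuity of Brownian local time, {\it Ann. Probab.} 38 (2010), 396--438.

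\bibitem{CS} Z.-Q. Chen and R. Song, Intrinsic ultracontractivity and conditional gauge for symmetric stable processes, {\it J. Funct. Anal.} 150 (1997), 204--239.

\bibitem{EK} N. Eisenbaum and H. Kaspi, A necessary and sufficient condition for the Markov property of the local time process, {\it Ann. Probab.} 21 (1993), 1591--1598.

\bibitem{EKMRS} N. Eisenbaum, H. Kaspi, M. B. Marcus, J. Rosen and Z. Shi, A Ray--Knight theorem for symmetric Markov processes, {\it Ann. Probab.} 28 (2000), 1781--1796.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, {\it Dirichlet Forms and Symmetric Markov Processes}, second edition, de Gruyter, 2011.

\bibitem{HKST} R. Huang, D. Kious, V. Sidoravicius and P. Tarr\`es, Explicit formula for the density of local times of Markov jump processes, {\it Electron. Commun. Probab.} 23 (2018).

\bibitem{Kah} J.-P. Kahane, {\it Some Random Series of Functions}, second edition, Cambridge University Press, 1985.

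\bibitem{Kak} S. Kakutani, On equivalence of infinite product measures, {\it Ann. of Math.} 49 (1948), 214--224.

\bibitem{Kn} F. B. Knight, Random walks and a sojourn density process of Brownian motion, {\it Trans. Amer. Math. Soc.} 109 (1963), 56--86.

\bibitem{book} M. B. Marcus and J. Rosen, {\it Markov Processes, Gaussian Processes, and Local Times}, Cambridge University Press, 2006.

\bibitem{lp} M. B. Marcus and J. Rosen, $L^p$ moduli of continuity of Gaussian processes and local times of symmetric L\'evy processes, {\it Ann. Probab.} 36 (2008), 594--622.

\bibitem{clt} M. B. Marcus and J. Rosen, CLT for $L^p$ moduli of continuity of Gaussian processes, {\it Stochastic Process. Appl.} 118 (2008), 1107--1135.

\bibitem{L2} M. B. Marcus and J. Rosen, Central limit theorems for the $L^2$ norm of increments of local times of L\'evy processes, {\it Electron. J. Probab.} 17 (2012), no. 7, 1--111.

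\bibitem{PT} G. Peccati and C. A. Tudor, Gaussian limits for vector-valued multiple stochastic integrals, {\it S\'eminaire de Probabilit\'es XXXVIII}, Springer, 2005, 247--262.

\bibitem{Ray} D. Ray, Sojourn times of diffusion processes, {\it Illinois J. Math.} 7 (1963), 615--630.

\bibitem{ST} C. Sabot and P. Tarr\`es, Inverting Ray--Knight identity, {\it Probab. Theory Related Fields} 165 (2016), 559--580.

\bibitem{W} W. Werner, On the spatial Markov property of soups of unoriented and oriented loops, {\it S\'eminaire de Probabilit\'es XLVIII}, Springer, 2016, 481--503.

\end{thebibliography}

\end{document}
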